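\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\zt}{{\mathbb Z}^2}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dof}{\bf}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\title{A Short Proof of the Growth Bounds\\ for Local Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{{\bf Key words:} bootstrap percolation, cellular automaton,
metastability, change of measure}
\footnotetext{{\bf 2020 Mathematics Subject Classifications:}
Primary 60K35; Secondary 82B43}

\begin{abstract}
Gravner and Holroyd showed that local bootstrap percolation at density
$p$ fills the plane with probability $\exp[-\pi^2/(9p)+\delta(p)]$, where
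$\delta(p)$ lies between $c\,p^{-1/2}$ and $C\,p^{-1/2}(\log p^{-1})^3$.
We give short, self-contained proofs of both bounds, and the upper one
comes out with no logarithm. For the upper bound we push one side of a
rectangle at a time and compare the distances travelled with geometric
random variables. For the lower bound we grow a square through sizes
proportional to $1,4,9,\ldots$ and apply Jensen's inequality.
\end{abstract}

\section{Introduction}

In {\dof local bootstrap percolation}, every site of $\zt$ carries one of
three states: {\dof empty}, {\dof occupied} or {\dof active}. Under the
measure $\P_p$ the initial states are independent. The origin is active
with probability $p$, any other site is occupied with probability $p$,
and all remaining sites are empty. The states are then updated in discrete
time, and only two kinds of change take place.
\begin{itemize}
\setlength{\itemsep}{0pt}
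\item[(L1)] An occupied site turns active when some active site lies at
$\ell^1$-distance at most 2 from it.
\item[(L2)] An empty site turns active when at least two of its four
nearest neighbors are active.
\end{itemize}
We speak of {\dof indefinite growth} if each site is active from some
time on.

\begin{thm}[growth probability]\label{main}
Let $\lambda=\pi^2/18$. For all sufficiently small $p>0$,
$$
\exp\frac{-2\lambda+c\sqrt p}{p}
\le \P_p(\text{\rm indefinite growth})
\le \exp\frac{-2\lambda+C\sqrt p}{p},
$$
where $c=1/32$ and $C=54$.
\end{thm}

This contains the main theorem of Gravner and Holroyd
\cite[Theorem 1]{gh-local}, in which $C\sqrt p$ is multiplied by
$(\log p^{-1})^3$. Our purpose is to give a simpler proof. No result from
the bootstrap percolation literature is assumed.

\paragraph{Bootstrap percolation.}
The local model describes the growth of a single droplet in ordinary
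two-neighbor bootstrap percolation. For the ordinary model, Aizenman and
Lebowitz \cite{al} found the scale of the metastability transition, and
Holroyd \cite{h-boot} located it at the constant $\lambda$. The second
term was bounded on one side in \cite{gh-slow}, and on the other, up to
logarithms, in \cite{ghm}. Hartarsky and Morris \cite{hm} removed these
logarithms by a delicate analysis of hierarchies of rectangles, so the
order of the correction in Theorem \ref{main} is not new. Hartarsky and
Teixeira \cite{ht} went further and studied the exact coefficient of the
second term, using a Markov chain on framed rectangles; for the
two-neighbor rule this takes extensive casework. The modified model,
which we do not treat, has an extra logarithm in its second term
\cite{hmt}.

\paragraph{Earlier proofs.}
The upper bound in \cite{gh-local} samples the growing rectangle at a
sequence of coarse-grained sizes. It requires separate estimates for the
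number of such sequences, the corner regions between successive
rectangles, the initial rectangle, and very thin rectangles. Bringmann and
Mahlburg \cite{bm} refined and generalized that approach, lowering the
power of the logarithm to $5/2$. The lower bound in \cite{gh-local} is
imported from \cite{gh-slow}. There one proves an inequality for events of
unequal probabilities to control diagonal growth, inserts a sparse family
of detours, and counts the ways of placing them.

\paragraph{Outline of proof.}
Section \ref{sec:ub} contains the upper bound. We enlarge a rectangle by
pushing one side until it meets two consecutive empty lines. That side can
be restarted only by an occupied site near one of its ends, in a region
that was not examined before. We sum over all histories of this procedure
at once, by comparing each with its probability under an auxiliary law.
The comparison replaces the probability $\beta$ of advancing one line by a
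number $\alpha$ that is larger by $O(\sqrt p)$. It applies to rectangles
of every size and shape, so no coarse-graining is needed.

Section \ref{sec:lb} contains the lower bound. We pass from one square to
the next by three straight runs, and sum over the place where the first
run ends. When the $k$th square has side $1000k^2$, this sum gains a
constant factor at each of the first $\Theta(p^{-1/2})$ stages, while
convexity bounds the total cost by $2\lambda/p$ with no error term.

Several ingredients are borrowed. The functions $\beta$ and $g$,
traversability, and the variational principle come from \cite{h-boot}.
Exploring the sides of a rectangle while remembering the empty lines was
proposed in \cite{gh-local} and carried out in \cite{ht}, where the
function $\phi$ below also appears. The two gains from a double gap (it is
hard to restart, and unlikely when long) are used in \cite{hm}. The detour
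around a double gap in Section \ref{sec:lb} is adapted from
\cite{gh-slow}. The simplification comes from the comparison in Lemma
\ref{history} and the choice of squares in Section \ref{sec:lb}.

\section{Upper Bound}\label{sec:ub}

From now on $p$ is small, and the words occupied and empty refer to the
initial configuration. A {\dof line} is a finite horizontal or vertical
interval of sites, and it is {\dof vacant} if all its sites are empty. Put
$$
q:=-\log(1-p),\qquad \eps:=\sqrt{8q}<1,
$$
and note that $p^{-1}-1\le q^{-1}\le p^{-1}$. We use the following
functions of $z>0$:
\begin{align*}
v&:=e^{-z}, & \beta&:=\tfrac12\big(u+\sqrt{u(4-3u)}\big), & g&:=-\log\beta,\\
u&:=1-v, & \alpha&:=\min\{1,\ \beta+\eps\sqrt v\}, & h&:=-\log\alpha,
\end{align*}
and $\phi:=\sqrt{v/u}=(e^z-1)^{-1/2}$. A subscript $n$ denotes evaluation
at $z=nq$. Thus a line of $n$ sites is vacant with probability $v_n$.

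The number $\beta$ is the positive root of $\beta^2=u(\beta+v)$. It lies in
$[u,1]$, so
\begin{equation}\label{beta}
u\le\beta^2\le 2u .
\end{equation}
The function $\phi$ is decreasing, and substituting $s=\sqrt{e^z-1}$ gives
$\int_0^\infty\phi=\pi$. Since $\beta\ge 1-v$, we have $\alpha=1$ once
$v\le\eps^2$. Let $N$ be the least positive integer with $\alpha_N=1$.

A sequence of $\ell\ge1$ disjoint lines is {\dof traversable} if the last
one is not vacant and no two consecutive ones are both vacant. The
sequence of length $\ell=0$ also counts as traversable.

We now describe the exploration. Take a rectangle and one of its sides,
of length $n$, and consider the successive lines of $n$ sites beyond that
side. To {\dof push} the side by $d\in\{1,2\}$ is to add the first $d$ of
these lines to the rectangle, followed by $\ell$ more, where $\ell\ge0$ is
least such that the next two lines are both vacant. Almost surely $\ell$
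is finite. We call the $\ell$ lines the {\dof run}; by minimality, the run
is traversable. We call the first of the two vacant lines the
{\dof barrier}. There are eight {\dof moves}, one for each side and one
for each corner.
\begin{mylist}
\item A {\dof side move} is available if the first two lines beyond the
side contain an occupied site. It pushes that side by 2.
\item A {\dof corner move} is available if the site diagonally outside the
corner is occupied. It pushes the vertical side at that corner by 1, and
then the horizontal side at that corner by 1.
\end{mylist}
If the origin is initially active, start with the rectangle $\{0\}$ and
repeatedly make the first available move in some fixed order of the
eight. {\dof Halt} as soon as a push brings the width or the height to
$N$ or more, even in the middle of a corner move. Every push therefore has
$n<N$.

A {\dof history} is any list of moves, with a run length for each push,
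that ends precisely when the halting rule applies. It determines all the
rectangles, runs and barriers. Let $\cH$ be the set of histories, and let
$E_H$ be the event that the origin is initially active and the exploration
follows $H\in\cH$.

\begin{lemma}[key inclusion]\label{key}
Almost surely, indefinite growth implies $E_H$ for some $H\in\cH$.
\end{lemma}

\begin{proof}
The origin must be initially active. Suppose the exploration reaches a
rectangle $R$ at which no move is available. Then no occupied site outside
$R$ is within $\ell^1$-distance 2 of $R$. Also, no site outside $R$ has two
neighbors in $R$. So neither (L1) nor (L2) can create a first active site
outside $R$, and growth is not indefinite. Otherwise the exploration
halts, because each push enlarges the rectangle.
\end{proof}

We turn to the probability of $E_H$. The first estimate is essentially
that of \cite{h-boot}; its lower bound is for use in Section \ref{sec:lb}.

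\begin{lemma}[double gaps]\label{gaps}
The probability $T_\ell$ that $\ell$ given disjoint lines of $n$ sites are
traversable satisfies $T_\ell\le\beta_n^\ell$. If $\ell$ is even, then
$T_\ell\ge e^{-v_n}\beta_n^\ell$.
\end{lemma}

\begin{proof}
We omit the subscript $n$. We have $T_0=1$, $T_1=u$ and, according to
which line is the first non-vacant one, $T_\ell=uT_{\ell-1}+uvT_{\ell-2}$.
The characteristic roots are $\beta$ and $-\theta\beta$, where
$\theta=uv/\beta^2\le v$ by (\ref{beta}). Both claims follow from the
solution
\[
T_\ell=\beta^\ell\,\frac{1+(-1)^\ell\theta^{\ell+1}}{1+\theta}.\qedhere
\]
\end{proof}

Define the {\dof cost} of a history by
$$
W(H):=\sum_{\text{pushes}}(d+\ell)\,h(nq),
$$
where $n,d,\ell$ are the parameters of the push. Next, imagine running the
exploration without looking at the configuration: each move is chosen
uniformly from all eight, and each run length has the geometric law
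$$
Q_n(\ell):=(1-\beta_n/\alpha_n)(\beta_n/\alpha_n)^\ell,\qquad \ell\ge0 .
$$
This produces the history $H$ with probability
$$
Q(H):=\prod_{\text{moves}}\frac18\ \prod_{\text{pushes}}Q_n(\ell),
$$
and so $\sum_{H\in\cH}Q(H)=1$.

\begin{lemma}[comparison]\label{history}
For every $H\in\cH$,
$$
\P_p(E_H)\le p\,Q(H)\exp\big[-W(H)+4\pi\eps/q\big].
$$
\end{lemma}

\begin{proof}
Consider a side move of $H$, on a side of length $n$. Let $m\le n$ be the
length of that side when it was last pushed, with $m=0$ if it never was.
The side has not advanced since then. Hence on $E_H$ we know that $2m$ of
the $2n$ sites in the first two lines beyond it are empty, and one of the
other $2(n-m)$ must be occupied.

Thus $E_H$ requires the origin to be active, one of $2(n-m)$ specified
sites to be occupied for each side move, one specified site to be occupied
for each corner move, and each run to be traversable. These requirements
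involve disjoint sets of sites. Indeed, the sites for a side move lie in
the first two lines of its push. The site for a corner move lies in the
first line of its second push, or outside the final rectangle if that push
is not made.

In addition, $E_H$ requires all barriers to be vacant. The barriers are
disjoint: a new one is at distance at least 2 from the rectangle that was
pushed, whereas all earlier ones are within distance 1 of that rectangle.
Conditioning the barriers to be vacant amounts to emptying their sites,
which can only make the previous requirements less likely. By Lemma
\ref{gaps}, therefore,
\begin{equation}\label{product}
\P_p(E_H)\le p\prod_{\text{corner moves}}p\ \prod_{\text{side moves}}2(n-m)p\
\prod_{\text{pushes}}v_n\beta_n^\ell .
\end{equation}

For $n<N$ we have $\alpha_n-\beta_n=\eps\sqrt{v_n}$, and
$\alpha_n\ge\sqrt{u_n}$ by (\ref{beta}). So, for $d\in\{1,2\}$,
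$$
v_n\beta_n^\ell
=Q_n(\ell)\,\alpha_n^{\ell+1}\,\frac{\sqrt{v_n}}{\eps}
\le Q_n(\ell)\,e^{-(d+\ell)h(nq)}\,\frac{\phi_n^{\,d-1}}{\eps}.
$$
Insert this in (\ref{product}), and attach each factor
$\phi_n^{\,d-1}/\eps$ to the move containing the push. Recall that
$p\le q=\eps^2/8$. A corner move then contributes at most
$p/\eps^2\le1/8$. Since $2t\le e^t$ and $\phi$ is decreasing, a side move
contributes
$$
\frac{2(n-m)p\,\phi_n}{\eps}\le\frac18\cdot2\eps(n-m)\phi_n
\le\frac18\exp\bigg[\frac\eps q\int_{mq}^{nq}\phi\bigg].
$$
The intervals $(mq,nq]$ belonging to any one of the four sides are
disjoint. All these integrals together are therefore at most
$4\int_0^\infty\phi=4\pi$.
\end{proof}

It remains to bound the cost from below. The value of $\int g$ in the next
lemma is from \cite{h-boot}; see \cite{hlr,aepr} for generalizations and
related proofs. We include the computation for completeness.

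\begin{lemma}[convexity and integrals]\label{calculus}
The functions $g$ and $h$ are convex and non-increasing, and
$$
\int_0^\infty g=\lambda,\qquad \int_0^\infty h\ge\lambda-\pi\eps .
$$
\end{lemma}

\begin{proof}
Regarded as functions of $u\in[0,1]$, both $\beta$ and $\alpha$ are concave
and reach their maximum at $u=1$, so they are non-decreasing. As $u$ is
concave and increasing in $z$, they are also concave and non-decreasing in
$z$. This proves the first claim.

For $y,z>0$, the equation for $\beta$ shows that $y<g(z)$ if and only if
$$
e^{-2y}+e^{-y-z}+e^{-2z}>e^{-y}+e^{-z}.
$$
This condition is symmetric in $y$ and $z$. When $z=y+s$ with $s>0$, it
reads $e^y<(1-e^{-3s})/(1-e^{-2s})$. The area under the graph of $g$ is
thus
$$
2\int_0^\infty\log\frac{1-e^{-3s}}{1-e^{-2s}}\,ds
=2\Big(\frac12-\frac13\Big)\sum_{j\ge1}\frac1{j^2}=\lambda .
$$
Finally, $g-h\le\log(1+\eps\sqrt v/\beta)\le\eps\phi$ by (\ref{beta}).
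\end{proof}

The following is the variational principle of \cite{h-boot}, in the form
we need. We verify it by differentiating the known formula for the optimal
cost (compare \cite{hm}).

\begin{lemma}[variational principle]\label{var}
Every $H\in\cH$ satisfies $W(H)\ge\frac2q\int_q^\infty h$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the symmetric function on $(0,\infty)^2$ given by
$$
\Phi(x,y):=2\int_0^x h+(y-x)h(x)\qquad\text{for }x\le y.
$$
It is continuous, and piecewise smooth in each variable. For $x>y$ we have
$\partial_x\Phi=h(y)$, while for $x<y$ convexity gives
$\partial_x\Phi=h(x)+(y-x)h'(x)\le h(y)$. By symmetry,
$\partial_y\Phi\le h(x)$. So if $(a,b)$ denotes the dimensions of the
current rectangle, a push increases $\Phi(aq,bq)$ by at most
$q(d+\ell)h(nq)$.

Now let $(a,b)$ be the final dimensions, say with $a\ge b$. Then $a\ge N$,
so $h$ vanishes on $[aq,\infty)$. The bound on $\partial_y\Phi$ gives
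$\Phi(aq,aq)\le\Phi(aq,bq)$, and hence
\[
qW(H)\ge\Phi(aq,aq)-\Phi(q,q)=2\int_q^\infty h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (upper bound)]
We have $h\le h(0+)=\log\eps^{-1}$. By Lemmas \ref{calculus} and
\ref{var}, every history has
$W(H)\ge2(\lambda-\pi\eps)/q-2\log\eps^{-1}$. Now apply Lemmas \ref{key}
and \ref{history}, and sum using $\sum_HQ(H)=1$:
$$
\P_p(\text{indefinite growth})
\le\frac p{\eps^2}\exp\frac{-2\lambda+6\pi\eps}{q}
\le\exp\bigg[-\frac{2\lambda}q+\frac{6\pi\sqrt8}{\sqrt q}\bigg].
$$
Since $6\pi\sqrt8<54$ and $q^{-1}=p^{-1}+O(1)$, the bound follows.
\end{proof}

\section{Lower Bound}\label{sec:lb}

Shift coordinates so that the distinguished site is $(1,1)$, and let
$S_a:=\{1,\dots,a\}^2$. By column $i$ of height $b$ we mean
$\{i\}\times\{1,\dots,b\}$, and likewise for a row of given width.

Suppose a rectangle is active, and the first or second line beyond one of
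its sides contains an occupied site. That site becomes active by (L1).
If it is in the second line, the site between it and the rectangle follows.
Activity then spreads along the first line, and along the second if the
occupied site lies there. Repeating this, we see that an active rectangle
absorbs any traversable sequence of successive lines beyond one of its
sides.

\begin{lemma}[one stage]\label{stage}
Let $a<b$ be positive even integers and put $r=b-a$. There is an event
$F(a,b)$, determined by the initial states in $S_b\setminus S_a$, on which
$S_b$ becomes active if $S_a$ does, and such that
$$
\P_p\big[F(a,b)\big]\ge(\beta_a\beta_b)^r\,e^{-3v_a}
\Big(1+\frac{v_a^2\,r^2}{4b}\Big).
$$
\end{lemma}

\begin{proof}
For even $m\in[a,b]$, let $F_m$ be the event that the following hold, with
(iii) and (iv) omitted when $m=b$.
\begin{mylist}
\item Columns $a+1,\dots,m$ of height $a$ are traversable.
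\item Rows $a+1,\dots,b$ of width $m$ are traversable.
\item Columns $m+1$ and $m+2$ of height $a$ are vacant, and
$\{m+2\}\times\{a+1,\dots,b\}$ contains an occupied site.
\item Columns $m+3,\dots,b$ of height $b$ are traversable.
\end{mylist}
On $F_m$, an active $S_a$ grows through the dimensions $(m,a)$ and $(m,b)$
and, if $m<b$, on through $(m+2,b)$ to $(b,b)$. The events $F_m$ are
disjoint, because for $m<m'$ condition (iii) of $F_m$ contradicts
condition (i) of $F_{m'}$. Let $F(a,b)$ be their union.

The four conditions involve disjoint sets of sites, and each traversable
sequence has even length. Lemma \ref{gaps} gives
$\P_p(F_b)\ge e^{-2v_a}(\beta_a\beta_b)^r$ and, for the $r/2$ values $m<b$,
$$
\P_p(F_m)\ge e^{-3v_a}\cdot\beta_a^{m-a}\,\beta_m^{r}\,\beta_b^{b-m}\cdot
\frac{v_a^2\,u_r}{\beta_b^2}.
$$
Convexity of $g$ says that $\beta_m^r\ge\beta_a^{b-m}\beta_b^{m-a}$, so the
middle factor is at least $(\beta_a\beta_b)^r$. Concavity of $u$ and
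(\ref{beta}) give $u_r\ge(r/b)u_b\ge r\beta_b^2/(2b)$, so the last factor is
at least $v_a^2\,r/(2b)$. Now sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (lower bound)]
Let $K=1000$ and $a_k=Kk^2$. Let $F$ be the event that $(1,1)$ is initially
active, the rest of $S_K$ is occupied, and $F(a_k,a_{k+1})$ occurs for all
$k\ge1$. On $F$ the whole quadrant becomes active. Almost surely every
horizontal or vertical half-line contains an occupied site, and then an
active quadrant absorbs the half-lines adjacent to it, one after another,
and fills the plane. So it suffices to bound $\P_p(F)$.

The events defining $F$ are independent, and we multiply the three factors
of Lemma \ref{stage} separately. The first factors have product
$e^{-\Sigma}$, where
$$
\Sigma=\sum_{k\ge1}(a_{k+1}-a_k)\big[g(a_kq)+g(a_{k+1}q)\big]
\le\sum_{k\ge1}4Kk\,g(a_kq),
$$
because $a_{k+1}-a_{k-1}=4Kk$. The interval $I_k=[Kk(k-1)q,\,Kk(k+1)q]$ has
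length $2Kkq$ and midpoint $a_kq$, and these intervals tile $[0,\infty)$. By
Jensen's inequality,
$$
\Sigma\le\frac2q\sum_{k\ge1}\int_{I_k}g=\frac{2\lambda}q\le\frac{2\lambda}p .
$$

Put $M=(Kq)^{-1/2}$, so that $v_{a_k}=e^{-k^2/M^2}$. Then
$\sum_{k\ge1}v_{a_k}\le\int_0^\infty e^{-t^2/M^2}dt\le M$, and the second
factors have product at least $e^{-3M}$.

The third factors all exceed 1. At stage $k$ we have
$r^2/b=K(2k+1)^2/(k+1)^2\ge2K$, so for $k\le M$ the third factor is at least
$Ke^{-2}/2\ge e^4$. Altogether,
$$
\P_p(F)\ge p^{K^2}\exp\big[-2\lambda/p-3M+4\lfloor M\rfloor\big]
=\exp\big[-2\lambda/p+M-O(\log p^{-1})\big].
$$
As $M\sim(1000p)^{-1/2}$ and $\sqrt{1000}<32$, this is the required bound.
\end{proof}

\section*{Open Problems}

\begin{mylist}
\item The auxiliary law $Q$ chooses its moves uniformly. Can a better
choice identify the exact coefficient of $p^{-1/2}$, without the casework
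of \cite{ht}?
\item Can the comparison in Lemma \ref{history} be extended to allow
mergers of rectangles, so as to give a short proof of the theorem of
\cite{hm}?
\end{mylist}

\end{document}
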